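\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bu}{{\bf u}}
\newcommand{\one}{{\bf 1}}

\begin{document}

\title[And\^o dilations within noncommutative domains]{And\^o dilations within noncommutative domains, with constants of optimal order}
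\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu proved that a commuting pair of tuples in a bi-domain $\cD_f\times_c\cD_g$, the first of them pure, has an analytic dilation whose second component lies in an ellipsoid containing $\cD_g$. We prove that, up to a similarity, the second component can be kept in $\cD_g$ itself. The similarity constant is at most $3\tau_g$, where $\tau_g$ is an explicit integer depending only on the polynomial $g$, and the result holds on every noncommutative variety in $\cD_f$. This gives a universal analytic model for the bi-domain, up to the same constant. For a contraction commuting with an element of $\cD_g$, we obtain an And\^o inequality on the unit circle with constant $4+\log_2\tau_g$.

We also show that the constant can be taken to be $1$ if and only if $g$ is linear, that the orders $\tau_g$ and $\log\tau_g$ are optimal, and that the results fail for some positive regular power series $g$.
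\end{abstract}

\maketitle

\section*{Introduction}

And\^o's theorem \cite{An} dilates two commuting contractions to two commuting isometries, and so bounds $\|p(T_1,T_2)\|$ by the supremum of $|p|$ on the bidisk. Agler and McCarthy \cite{AM} and Das and Sarkar \cite{DS} refined this bound by means of dilations of the form $(M_z,M_\Phi)$. For two commuting row contractions, isometric dilations were obtained by Solel \cite{So} (see also \cite{DPY}), and analytic ones by Popescu \cite{Po-Ando}. An essential feature of these theorems is that the dilation satisfies the same constraints as the given pair.

A noncommutative polynomial $g=\sum_\beta c_\beta Z_\beta$ in $Z_1,\ldots,Z_n$ is {\it positive regular} if $c_\beta\geq0$ for every word $\beta$, the constant term is zero, and $c_1,\ldots,c_n>0$. It determines a domain and an ellipsoid,
$$
\cD_g(\cH):=\Big\{{\bf X}\in B(\cH)^n:\sum_\beta c_\beta X_\beta X_\beta^*\leq I\Big\}\subseteq
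\cE_g(\cH):=\Big\{{\bf X}\in B(\cH)^n:\sum_{i=1}^n c_iX_iX_i^*\leq I\Big\}.
$$
Let $f$ be a second positive regular polynomial, let $\cV_J\subseteq\cD_f$ be a noncommutative variety with universal model $\bB$, and write $\times_c$ for the set of pairs of tuples which commute with each other. The main theorem of Popescu's paper \cite[Theorem 4.1]{Po} dilates each $(\bT_1,\bT_2)\in\cV_J\times_c\cD_g$ to a pair $(\bB\otimes I,\psi)$, where $\psi$ is multi-analytic and belongs to $\cE_g$. The nonlinear terms of $g$ are thus lost. Accordingly, the universal model in \cite[Theorem 4.4]{Po} is a model for $\cD_f\times_c\cE_g$, and the resulting inequality can be off by a factor exponential in the degree (see Section 5). Commutant lifting has since been extended to more general domains \cite{Po-II}, but we know of no result which keeps $\psi$ in $\cD_g$ when $g$ is nonlinear.

The goal of this paper is to determine to what extent this can be done. The answer involves an integer $\tau_g$, the {\it memory} of $g$, which is defined in Section 1 from the coefficients of $(1-g)^{-1}$.

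In Section 2, we construct a matrix-valued noncommutative function which maps the row ball into $\cD_g$ and lifts the identity map of $\cD_g$. In Section 3, we use it to prove our main result: for each $(\bT_1,\bT_2)\in\cV_J\times_c\cD_g$ there are a multi-analytic tuple $\psi\in\cD_g$ and an operator $K$ such that
$$
KT_{1,i}^*=(B_i^*\otimes I)K,\qquad KT_{2,j}^*=\psi_j^*K,\qquad \frac{\|h\|}{3\tau_g}\leq\|Kh\|\leq\|h\|.
$$
The constant is independent of $f$, $J$, and the pair. We deduce that $\cV_J\times_c\cD_g$ has a universal analytic model up to the factor $3\tau_g$.

In Section 4, we prove that
$$
\|p(T,{\bf X})\|\leq(4+\log_2\tau_g)\max_{|z|=1}\|p(z,\bW)\|
$$
for every matrix polynomial $p$ and every contraction $T$ commuting with ${\bf X}\in\cD_g$, where $\bW$ is the universal model of $\cD_g$. With constant $1$, this would be And\^o's theorem for the domain algebra in the sense of Paulsen and Power \cite{PP}, a property studied further by Davidson and Katsoulis \cite{DK}.

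In Section 5, we show that these results have the best possible form. An isometric $K$ is impossible in general, for every $f$ and every nonlinear $g$. Both constants are of optimal order as functions of $\tau_g$, and no constant exists for certain power series $g$. We do not compute the best constant for an individual nonlinear $g$.

\section{Preliminaries on regular domains and their memory}

Throughout, $f=\sum a_\alpha\zeta_\alpha$ and $g=\sum c_\beta Z_\beta$ are positive regular polynomials in $\zeta_1,\ldots,\zeta_{n_1}$ and $Z_1,\ldots,Z_n$, respectively, and $k:=\deg g$. A {\it matrix polynomial} is a finite, possibly rectangular, matrix of polynomials. When both families of indeterminates occur, each $\zeta_i$ commutes with each $Z_j$.

The words in the finite set $\Sigma:=\{\beta:c_\beta>0\}$ are called {\it blocks}. Write $(1-g)^{-1}=\sum b_\gamma Z_\gamma$. Then $b_\emptyset=1$, and $b_\gamma$ is the sum of the products $c_{\beta_1}\cdots c_{\beta_r}$ over all factorizations $\gamma=\beta_1\cdots\beta_r$ into blocks. Hence $b_{\alpha\gamma}\geq b_\alpha b_\gamma>0$ and, for $\gamma\neq\emptyset$,
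\begin{equation}\label{rec}
b_\gamma=\sum_{\beta\in\Sigma,\ \gamma=\beta\alpha}c_\beta b_\alpha=\sum_{\beta\in\Sigma,\ \gamma=\alpha\beta}b_\alpha c_\beta.
\end{equation}
Equip $\cP:=\CC\langle Z_1,\ldots,Z_n\rangle$ with the inner product for which the monomials are orthogonal and $\|Z_\gamma\|^2=1/b_\gamma$, and let $F_g^2$ be its completion. The operators $W_i$ and $\Lambda_i$ of left and right multiplication by $Z_i$ are the weighted creation operators of \cite{Po-domains}. We have $\bW\in\cD_g(F_g^2)$ and $\|W_\gamma\|=b_\gamma^{-1/2}$. Popescu's von Neumann inequality \cite{Po-domains} states that
\begin{equation}\label{vN}
\|p({\bf X})\|\leq\|p(\bW)\|,\qquad {\bf X}\in\cD_g(\cH),
\end{equation}
for every matrix polynomial $p$. For $g=Z_1+\cdots+Z_n$, it compares row contractions with the left creation operators.

Let $\bW_f$ be the corresponding tuple on $F_f^2$. A tuple $\bT_1\in\cD_f(\cH)$ is {\it pure} if the iterates of $X\mapsto\sum a_\alpha T_{1,\alpha}XT_{1,\alpha}^*$, evaluated at $I$, tend to zero strongly. Let $J$ be a proper WOT-closed two-sided ideal of the WOT-closed unital algebra generated by $\bW_f$. The variety $\cV_J(\cH)$ consists of the pure tuples annihilated by $J$. Its universal model $\bB\in\cV_J(\cN_J)$ is the compression of $\bW_f$ to $\cN_J:=F_f^2\ominus\overline{JF_f^2}$. An operator on $\cN_J\otimes\cK$ is {\it multi-analytic} if it commutes with every $B_i\otimes I$. Each $\bT_1\in\cV_J(\cH)$ has a defect space $\cD_{\bT_1}$ and an isometric Poisson kernel $K_0:\cH\to\cN_J\otimes\cD_{\bT_1}$ with $K_0T_{1,i}^*=(B_i^*\otimes I)K_0$. We use the following form of commutant lifting, which is \cite[Theorem 3.1]{Po} for a linear second polynomial (see also \cite{Po-domains}).

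\begin{theorem}[Popescu]\label{CLT}
If a row contraction $(A_1,\ldots,A_m)$ commutes with $\bT_1\in\cV_J(\cH)$, then there is a row contraction $(\Phi_1,\ldots,\Phi_m)$ of multi-analytic operators on $\cN_J\otimes\cD_{\bT_1}$ such that $K_0A_j^*=\Phi_j^*K_0$ for all $j$.
\end{theorem}

We now measure how much the first letter of a word influences its last block. For $N\geq1$, set
$$
\epsilon_N:=\max\left\{\left|\frac{b_\alpha\, b_{i\alpha\beta}}{b_{i\alpha}\,b_{\alpha\beta}}-1\right|:\ 1\leq i\leq n,\ \beta\in\Sigma,\ |\alpha\beta|=N\right\}.
$$
The {\it memory} $\tau_g$ is the least integer $\tau\geq k$ such that $\sum_{N>\tau}N\epsilon_N\leq\frac12$. It is finite by the next lemma, whose proof is a version of Doeblin's argument for Markov chains.

\begin{lemma}\label{memory}
The number $\Gamma:=\sup_{\alpha,\gamma}b_{\alpha\gamma}/(b_\alpha b_\gamma)$ satisfies
$$
\Gamma\leq1+\sum_{l=2}^k(l-1)\max_{i_1,\ldots,i_l}\frac{c_{i_1\cdots i_l}}{c_{i_1}\cdots c_{i_l}},
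$$
and $\epsilon_N\leq\Gamma(1-1/\Gamma)^{\lfloor N/k\rfloor}$ for $N\geq k$. Consequently, $\tau_g\leq Ck\Gamma\log(2k\Gamma)$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
A factorization of $\alpha\gamma$ either has a cut between $\alpha$ and $\gamma$, or has a block of some length $l\geq2$ straddling this point in one of $l-1$ positions. Breaking this block into letters gives the bound on $\Gamma$.

Fix a letter $i$ and a word $\lambda$ of length $N$. Let $\lambda_j$ be its prefix of length $j$, and put $r_j:=b_{i\lambda_j}/b_{\lambda_j}\in[b_i,\Gamma b_i]$. Let $k\leq j\leq j'\leq N$ and $\lambda_{j'}=\lambda_j\delta$. Sort the factorizations of $\lambda_{j'}$ and of $i\lambda_{j'}$ according to the last cut $u\leq j$, the end of the word counting as a cut. We obtain
$$
b_{\lambda_{j'}}=\sum_{j-k<u\leq j}e_ub_{\lambda_u},\qquad b_{i\lambda_{j'}}=\sum_{j-k<u\leq j}e_ub_{i\lambda_u},
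$$
with the same numbers $e_u\geq0$ in both sums, and $e_j=b_\delta$. Thus $r_{j'}$ is a convex combination of $r_{j-k+1},\ldots,r_j$ in which $r_j$ has weight at least $1/\Gamma$. The diameter $O_j$ of $\{r_u:u\geq j\}$ therefore satisfies $O_j\leq(1-1/\Gamma)O_{j-k}$, and $O_0\leq(\Gamma-1)b_i$. If $\lambda=\alpha\beta$ with $\beta\in\Sigma$, then $|r_N/r_{|\alpha|}-1|\leq O_{N-k}/b_i$. This gives the bound on $\epsilon_N$, and the last assertion follows by summation.
\end{proof}

\section{A lifting theorem from the row ball to a regular domain}

If $\bT\in\cD_g$, then $(\sqrt{c_\beta}\,T_\beta)_{\beta\in\Sigma}$ is a row contraction. The proof in \cite{Po} lifts this row and retains the entries indexed by letters. In this section, we construct a function which turns an arbitrary row contraction indexed by $\Sigma$ into an element of $\cD_g$. We write $\tau:=\tau_g$.

By a {\it form} we mean a positive semidefinite sesquilinear form $Q(x,y)$, and we write $Q(x):=Q(x,x)$. A form on a left $\cP$-module is {\it admissible} if
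$$
Q\Big(\sum_{\beta\in\Sigma}\sqrt{c_\beta}\,Z_\beta x^\beta\Big)\leq\sum_{\beta\in\Sigma}Q(x^\beta)
$$
for all vectors $x^\beta$. Equivalently, left multiplication by $Z_1,\ldots,Z_n$ induces an element of $\cD_g$ on the associated Hilbert space.

Let $u_{[N]}$ be the homogeneous part of degree $N$ of $u\in\cP$. For a nonincreasing sequence $s=(s_N)_{N\geq0}$ of nonnegative numbers, put $\|u\|_s^2:=\sum_Ns_N\|u_{[N]}\|^2$. If $y=\sum_\beta\sqrt{c_\beta}\,Z_\beta u^\beta$, then \eqref{rec} and the Cauchy--Schwarz inequality give $\|y_{[N]}\|^2\leq\sum_\beta\|u^\beta_{[N-|\beta|]}\|^2$. Hence
\begin{equation}\label{slack}
\|y\|_s^2+\sum_{N\geq1}(s_{N-1}-s_N)\|y_{[N]}\|^2\leq\sum_\beta\|u^\beta\|_s^2 .
\end{equation}
In particular, $\|\cdot\|_s^2$ is admissible. The same estimate for right multiplication shows that
$$
D_s(\bu):=\sum_{\beta}\|u_\beta\|_s^2-\Big\|\sum_\beta\sqrt{c_\beta}\,u_\beta Z_\beta\Big\|_s^2,\qquad \bu=(u_\beta)_{\beta\in\Sigma},
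$$
is a form on the left module $\cM:=\cP^\Sigma$.

For a nonempty word $\gamma$, let $\cM_\gamma$ consist of those $\bu$ for which $\sqrt{c_\beta}\,u_\beta Z_\beta=y_\beta Z_\gamma$ with scalars $y_\beta$. Only blocks which are suffixes of $\gamma$ can have $y_\beta\neq0$. The decomposition $\cM=\bigoplus_\gamma\cM_\gamma$ is $D_s$-orthogonal, and $Z_i$ maps $\cM_\gamma$ into $\cM_{i\gamma}$ without changing the coordinates $y_\beta$. Let $\cM^{>N}:=\bigoplus_{|\gamma|>N}\cM_\gamma$.

From now on, $\one$ is the constant sequence $1$, and
$$
s_N:=1+2\sum_{j>\max\{N,\tau\}}(j-N)\epsilon_j.
$$
Then $1\leq s_N\leq2$, the differences $d_N:=s_N-s_{N+1}$ are nonnegative and nonincreasing, and $d_{N-1}-d_N=2\epsilon_N$ for $N>\tau$. Since $s-\one$ is nonnegative and nonincreasing, $D_\one\leq D_s$.

\begin{lemma}\label{defect}
The form $D_s$ is admissible on the submodule $\cM^{>\tau}$.
\end{lemma}

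\begin{proof}
Let $|\gamma|=N>\tau$. For a block $\beta$ with $\gamma=\alpha\beta$, set $w_\gamma(\beta):=b_\alpha c_\beta/b_\gamma$. These numbers have sum $1$, by \eqref{rec}. For $\bu\in\cM_\gamma$ with coordinates $y_\beta$,
$$
b_\gamma D_s(\bu)=\sum_\beta\frac{s_{N-|\beta|}}{w_\gamma(\beta)}|y_\beta|^2-s_N\Big|\sum_\beta y_\beta\Big|^2 .
$$
As $N\geq k$, the same blocks are suffixes of $\gamma$ and of $i\gamma$. Also $w_\gamma(\beta)/w_{i\gamma}(\beta)\leq1+\epsilon_N$. Therefore
$$
s_{N-|\beta|}-s_{N+1-|\beta|}\frac{w_\gamma(\beta)}{w_{i\gamma}(\beta)}\geq d_{N-|\beta|}-2\epsilon_N\geq d_{N-1}-2\epsilon_N=d_N,
$$
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{mono}
b_\gamma D_s(\bu)-b_{i\gamma}D_s(Z_i\bu)\geq d_N\Big(\sum_\beta\frac{|y_\beta|^2}{w_\gamma(\beta)}-\Big|\sum_\beta y_\beta\Big|^2\Big)\geq0.
\end{equation}
Now let $\bu^\beta\in\cM^{>\tau}$ have components $\bu^\beta_\alpha\in\cM_\alpha$. Fix $\gamma$, and let the following sums run over $\gamma=\beta\alpha$ with $\beta\in\Sigma$. By \eqref{rec} and repeated use of \eqref{mono},
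$$
D_s\Big(\sum\sqrt{c_\beta}\,Z_\beta\bu^\beta_\alpha\Big)\leq\Big(\sum c_\beta b_\alpha\Big)\sum\frac{D_s(Z_\beta\bu_\alpha^\beta)}{b_\alpha}\leq\sum D_s(\bu^\beta_\alpha).
$$
Summing over $\gamma$ completes the proof.
\end{proof}

Let $\cR$ be the free algebra on indeterminates $X_\beta$, $\beta\in\Sigma$, graded by $\deg X_\beta:=|\beta|$. Its monomials $X_\mu$ are indexed by the words $\mu$ in the alphabet $\Sigma$, and we write $\deg\mu:=\deg X_\mu$. We declare the monomials orthonormal, and denote by $\bS$ the left creation operators on the completion. Let $\pi:\cR\to\cP$ be the unital homomorphism with $\pi(X_\beta)=\sqrt{c_\beta}\,Z_\beta$.

The space $\cF:=\cP\otimes\cR$ is a left $\cP$-module and a right $\cR$-module. For $x=\sum_\mu x_\mu\otimes X_\mu$, put
$$
m_\mu(x):=\sum_\sigma x_{\sigma\mu}\pi(X_\sigma)\in\cP,\qquad \bm_\mu(x):=(m_{\beta\mu}(x))_{\beta\in\Sigma}\in\cM.
$$
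These are left module maps, and
\begin{equation}\label{mrec}
m_\mu(x)=x_\mu+\sum_\beta\sqrt{c_\beta}\,m_{\beta\mu}(x)Z_\beta.
\end{equation}
Define
$$
Q_s(x):=\|m_\emptyset(x)\|_s^2+\sum_\mu D_s(\bm_\mu(x)),
$$
and define $Q_\one\leq Q_s$ in the same way. This is the norm in the Frazho--Bunce--Popescu isometric dilation \cite{Fr, Bu, Po-iso} of the row of right multiplications by $\sqrt{c_\beta}\,Z_\beta$. Finally, let $L:\cF\to\cR$ be the right module map given by
$$
L(Z_\gamma\otimes1):=\frac1{b_\gamma}\sum_{\gamma=\beta_1\cdots\beta_r}\sqrt{c_{\beta_1}\cdots c_{\beta_r}}\,X_{\beta_1}\cdots X_{\beta_r},
$$
the sum being over all factorizations into blocks. Note that $\pi L=m_\emptyset$.

We call a form $Q$ on $\cF$ {\it right isometric} if $Q(\sum_\beta x^\beta X_\beta)=\sum_\beta Q(x^\beta)$ for all $x^\beta\in\cF$.

\begin{lemma}\label{right}
The form $Q_s$ is right isometric, and
\begin{equation}\label{values}
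Q_s(u\otimes1,u'\otimes X_\mu)=\langle u,u'\pi(X_\mu)\rangle_s,\qquad u,u'\in\cP.
\end{equation}
The same holds for $Q_\one$, and $Q_\one(x)=\|Lx\|^2$.
\end{lemma}

\begin{proof}
If $x=\sum_\beta x^\beta X_\beta$, then $x_\emptyset=0$ and $m_{\mu\beta}(x)=m_\mu(x^\beta)$. Hence $\bm_{\mu\beta}(x)=\bm_\mu(x^\beta)$ and, by \eqref{mrec},
$$
\|m_\emptyset(x)\|_s^2+D_s(\bm_\emptyset(x))=\sum_\beta\|m_\emptyset(x^\beta)\|_s^2.
$$
This proves the first assertion. Relation \eqref{values} holds because $\bm_\nu(u\otimes1)=0$ for all $\nu$.

By cancelling common suffixes, one sees that a right isometric form is determined by its values on the pairs in \eqref{values}. The form $\|Lx\|^2$ is right isometric. Since $\langle L(u\otimes1),\xi\rangle=\langle u,\pi(\xi)\rangle$ for $\xi\in\cR$, it agrees with $Q_\one$ on these pairs.
\end{proof}

Lemma \ref{defect} gives no control over short words. We compensate for this by adding a second form. Put
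$$
h:=\tau+k-1,\qquad t_N:=2h\max\{h-N,0\},\qquad P_t(x):=\sum_\mu\|x_\mu\|_t^2 .
$$

\begin{proposition}\label{form}
The form $Q:=Q_s+P_t$ is admissible and right isometric. Moreover, $Q(x)\geq\|Lx\|^2$ and $1\leq Q(1\otimes1)\leq8\tau^2$.
\end{proposition}

\begin{proof}
We have $Q(1\otimes1)=s_0+2h^2\leq2+2(2\tau-1)^2\leq8\tau^2$, so only admissibility needs proof. Let $y=\sum_\beta\sqrt{c_\beta}\,Z_\beta x^\beta$. Put $y_{[N]}:=\sum_\mu(y_\mu)_{[N]}\otimes X_\mu$ and $\rho_N:=\sum_\mu\|(y_\mu)_{[N]}\|^2$, and note that $y_{[0]}=0$. By \eqref{slack},
\begin{equation}\label{e1}
\|m_\emptyset(y)\|_s^2+P_t(y)+2h\sum_{N=1}^h\rho_N\leq\sum_\beta\big(\|m_\emptyset(x^\beta)\|_s^2+P_t(x^\beta)\big).
\end{equation}

Write $\bm_\mu(y)=\bm_\mu'+\bm_\mu''$, where $\bm'_\mu\in\bigoplus_{|\gamma|\leq h+1}\cM_\gamma$ and $\bm''_\mu\in\cM^{>h+1}$. Since $h+1=\tau+k$, the vector $\bm''_\mu$ depends only on the components of the vectors $\bm_\mu(x^\beta)$ in $\cM^{>\tau}$. Lemma \ref{defect} and orthogonality give
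\begin{equation}\label{e2}
D_s(\bm''_\mu)\leq\sum_\beta D_s(\bm_\mu(x^\beta)).
\end{equation}

On the other hand, $\bm_\mu(y_{[N]})\in\cM^{>N}$. So $\bm'_\mu$ is unchanged if $y$ is replaced by $y':=y_{[1]}+\cdots+y_{[h]}$. By Lemma \ref{right}, the summands $(y_\mu)_{[N]}\otimes X_\mu$ with a fixed $N$ are $Q_s$-orthogonal, and $Q_s(y_{[N]})=s_N\rho_N$. Consequently,
\begin{equation}\label{e3}
\sum_\mu D_s(\bm'_\mu)\leq Q_s(y')\leq h\sum_{N=1}^hQ_s(y_{[N]})\leq2h\sum_{N=1}^h\rho_N.
\end{equation}
Adding \eqref{e1}, \eqref{e3}, and \eqref{e2} for all $\mu$, we obtain $Q(y)\leq\sum_\beta Q(x^\beta)$.
\end{proof}

The main result of this section is the following.

\begin{theorem}\label{lift}
There exist a number $\kappa\in[1,3\tau_g]$, a countable set $\Omega$ with a distinguished element $0$, matrices $Y_1,\ldots,Y_n$ over $\cR$ indexed by $\Omega\times\Omega$ with finitely many nonzero entries in each column, and a row $v=(v_\omega)_{\omega\in\Omega}$ over $\cR$ with $v_0=1/\kappa$, such that:
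\begin{enumerate}
\item[(i)] for every row contraction $\Phi=(\Phi_\beta)_{\beta\in\Sigma}$ on a Hilbert space $\cG$, we have $\|v(\Phi)\|\leq1$ and $(Y_1(\Phi),\ldots,Y_n(\Phi))\in\cD_g(\cG\otimes\ell^2(\Omega))$;
\item[(ii)] if $\bT\in\cD_g(\cH)$ and $\widehat\bT:=(\sqrt{c_\beta}\,T_\beta)_{\beta\in\Sigma}$, then $v(\widehat\bT)Y_i(\widehat\bT)=T_iv(\widehat\bT)$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q$ be as in Proposition \ref{form} and put $\kappa:=Q(1\otimes1)^{1/2}$. Grade $\cF$ by total degree. By Lemma \ref{right}, distinct degrees are $Q$-orthogonal. The null space of $Q$ is thus a graded sub-bimodule, and $L$ vanishes on it. The quotient $\bigoplus_N\cF_N$ is an inner product space with finite dimensional summands.

For each $N$, choose an orthonormal basis of the complement in $\cF_N$ of the orthogonal sum $\bigoplus_\beta\cF_{N-|\beta|}X_\beta$. Let $(\varepsilon_\omega)_{\omega\in\Omega}$ be the union of these bases, with $\varepsilon_0=(1\otimes1)/\kappa$. By induction on the degree, the vectors $\varepsilon_\omega X_\mu$ form an orthonormal Hamel basis of the quotient. We may therefore define $Y_i$ and $v$ by
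$$
Z_i\varepsilon_\omega=\sum_{\omega'}\varepsilon_{\omega'}(Y_i)_{\omega'\omega},\qquad v_\omega:=L\varepsilon_\omega.
$$
In this basis, left multiplication by $Z_i$ is $Y_i(\bS)$ and $L$ is $v(\bS)$. So Proposition \ref{form} says that (i) holds for $\Phi=\bS$.

Column finiteness ensures that the products $Y_\beta$ are again matrices over $\cR$. Applying the row contraction case of \eqref{vN} to the finite submatrices of $v$ and of $[\sqrt{c_\beta}\,Y_\beta:\beta\in\Sigma]$ gives (i) for every $\Phi$. Finally, $\pi L=m_\emptyset$ is a left module map, so $\pi(vY_i)=Z_i\pi(v)$. Evaluation at $\bT$ gives (ii).
\end{proof}

\section{And\^o type dilations and universal models on bi-domains and varieties}

We can now keep the dilation inside the bi-domain. The case $J=\{0\}$ of the next theorem covers all the pairs in $\cD_f\times_c\cD_g$ with $\bT_1$ pure.

\begin{theorem}\label{main}
Let $(\bT_1,\bT_2)\in\cV_J(\cH)\times_c\cD_g(\cH)$ and let $\cK:=\cD_{\bT_1}\otimes\ell^2(\Omega)$. There are a tuple $\psi\in\cD_g(\cN_J\otimes\cK)$ of multi-analytic operators and an operator $K:\cH\to\cN_J\otimes\cK$ such that
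$$
KT_{1,i}^*=(B_i^*\otimes I)K,\qquad KT_{2,j}^*=\psi_j^*K,\qquad\frac{\|x\|}{3\tau_g}\leq\|Kx\|\leq\|x\|
$$
for all $i$, $j$, and $x\in\cH$. Consequently, for every matrix polynomial $p$,
\begin{equation}\label{ineq}
\|p(\bT_1,\bT_2)\|\leq3\tau_g\,\|p(\bB\otimes I,\psi)\|.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem \ref{CLT} to the row contraction $\widehat\bT_2$, obtaining $\Phi=(\Phi_\beta)_{\beta\in\Sigma}$. Then $q(\Phi)^*K_0=K_0\,q(\widehat\bT_2)^*$ for all $q\in\cR$. Put
$$
\psi_j:=Y_j(\Phi),\qquad K:=v(\Phi)^*K_0=(K_0\otimes I)v(\widehat\bT_2)^*.
$$
By Theorem \ref{lift}, $\psi\in\cD_g$ and $\|K\|\leq1$. The coordinate of $Kx$ at $0\in\Omega$ is $K_0x/\kappa$, which gives the lower bound. The entries of $\psi_j$ and $v(\Phi)$ are multi-analytic, so $\psi_j$ is multi-analytic and $KT_{1,i}^*=(B_i^*\otimes I)K$. By Theorem \ref{lift}(ii),
$$
\psi_j^*K=(K_0\otimes I)Y_j(\widehat\bT_2)^*v(\widehat\bT_2)^*=KT_{2,j}^*.
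$$
Thus $Kp(\bT_1,\bT_2)^*=p(\bB\otimes I,\psi)^*K$ for every polynomial $p$, and \eqref{ineq} follows.
\end{proof}

If one prefers to keep the isometric Poisson kernel, the similarity can be moved onto $\psi$.

\begin{corollary}
In Theorem \ref{main}, there is an invertible multi-analytic operator $\Theta$ with $\|\Theta\|\|\Theta^{-1}\|\leq6\tau_g$ such that $\psi'_j:=\Theta\psi_j\Theta^{-1}$ satisfies $(K_0\oplus0)T_{2,j}^*=\psi_j'^*(K_0\oplus0)$ for all $j$.
\end{corollary}

\begin{proof}
Separating the coordinate $0\in\Omega$, write $v(\Phi)=[\kappa^{-1}I\ \ v']$, so that $\|v'\|^2\leq1-\kappa^{-2}$. Put
$$
\Theta:=\begin{bmatrix}I&\kappa v'\\0&\kappa I\end{bmatrix},\qquad\text{so that}\qquad\Theta^{-1}=\begin{bmatrix}I&-v'\\0&\kappa^{-1}I\end{bmatrix}.
$$
Then $\|\Theta\|^2\leq2\kappa^2$, $\|\Theta^{-1}\|^2\leq2$, and $\Theta^*(K_0\oplus0)=\kappa K$. The assertion follows.
\end{proof}

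Let $\|p\|_u$ be the supremum of $\|p(\bT_1,\bT_2)\|$ over $\cV_J(\cH)\times_c\cD_g(\cH)$ and all Hilbert spaces $\cH$. For $J=\{0\}$ this is also the supremum over the entire bi-domain $\cD_f\times_c\cD_g$, because $r\bT_1$ is pure when $0\leq r<1$.

\begin{theorem}
There is a tuple $\psi\in\cD_g(\cN_J\otimes\ell^2)$ of multi-analytic operators such that, for every matrix polynomial $p$,
$$
\|p(\bB\otimes I,\psi)\|\leq\|p\|_u\leq3\tau_g\,\|p(\bB\otimes I,\psi)\|.
$$
\end{theorem}

\begin{proof}
We use a direct sum, as in \cite[Theorem 4.4]{Po}. By restriction to reducing subspaces, separable spaces suffice to compute $\|p\|_u$. Choose countably many such pairs which compute it for all matrix polynomials with coefficients in ${\mathbb Q}+i{\mathbb Q}$. By continuity in the coefficients, their direct sum attains $\|p\|_u$ for every $p$. Apply Theorem \ref{main} to this sum and pass to an infinite ampliation. This gives the second inequality. The first holds because $(\bB\otimes I,\psi)$ itself belongs to $\cV_J\times_c\cD_g$.
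\end{proof}

When $\bT_2$ also lies in a variety, the roles of the two tuples can be exchanged in \eqref{ineq}, and one may take the smaller of the two bounds.

\section{And\^o inequalities for a contraction and a regular domain}

When $n_1=1$, the analytic model can be replaced by an explicit one, with a much smaller constant. For $u\in\cP$ we abbreviate $Lu:=L(u\otimes1)$, so that $\pi(Lu)=u$. The next proof uses the dyadic decomposition familiar from the triangular projection \cite{KP}.

\begin{theorem}\label{cb}
For every matrix $p$ over $\cP$, we have $\|(Lp)(\bS)\|\leq(4+\log_2\tau_g)\|p(\bW)\|$.
\end{theorem}

\begin{proof}
Assume that $\|p(\bW)\|=1$, and extend all forms additively to columns. By \eqref{vN}, multiplication by $p$ does not increase any admissible form. Let $\xi$ be a column over $\cR$, with homogeneous parts $\xi_l$. By Lemma \ref{right},
$$
\|(Lp)(\bS)\xi\|^2=Q_\one(p\otimes\xi)=\|p\,m_\emptyset(1\otimes\xi)\|^2+\sum_\mu D_\one(p\,\bm_\mu(1\otimes\xi)).
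$$
The first term on the right is at most $Q_\one(1\otimes\xi)=\|\xi\|^2$. The sum equals $\|A\xi\|^2$, where $A=[A_{jl}]_{j,l\geq0}$ is the block matrix
$$
A_{jl}\xi_l:=\big(p\,\bm_\mu(1\otimes\xi_l)\big)_{\deg\mu=j},
$$
each coordinate being measured by $D_\one$. The entries of $\bm_\mu(1\otimes\xi_l)$ lie in $\bigoplus_{|\gamma|=l-\deg\mu}\cM_\gamma$. In particular, $A_{jl}=0$ unless $j<l$. We need two estimates.

(a) {\it Let $A'$ be obtained from $A$ by retaining any set of entries with $l-j>\tau$. Then $\|A'\|\leq\sqrt2$.} Indeed, the $\mu$-th coordinate of $A'\xi$ is $p\,\bu_\mu$, where $\bu_\mu$ is a sum of some of the homogeneous components of $\bm_\mu(1\otimes\xi)$, all in $\cM^{>\tau}$. By Lemma \ref{defect},
$$
\sum_\mu D_\one(p\,\bu_\mu)\leq\sum_\mu D_s(p\,\bu_\mu)\leq\sum_\mu D_s(\bu_\mu)\leq Q_s(1\otimes\xi)=s_0\|\xi\|^2.
$$

(b) {\it Each corner $[A_{jl}]_{j<e\leq l}$ is a contraction.} Suppose that $x\in\cF$ has $x_\mu=0$ whenever $\deg\mu<e$. For such $\mu$, relation \eqref{mrec} gives $D_\one(\bm_\mu(x))=\sum_\beta\|m_{\beta\mu}(x)\|^2-\|m_\mu(x)\|^2$. Summing, we obtain
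$$
\|m_\emptyset(x)\|^2+\sum_{\deg\mu<e}D_\one(\bm_\mu(x))=\sum_{\deg\mu<e\leq\deg\beta\mu}\|m_{\beta\mu}(x)\|^2.
$$
Let $\xi=\sum_{l\geq e}\xi_l$. The right-hand side for $x=p\otimes\xi$ is at most its value for $x=1\otimes\xi$. By the same identity, that value is at most $Q_\one(1\otimes\xi)=\|\xi\|^2$. This proves (b).

Now let $\nu:=\lceil\log_2\tau\rceil$ and sort the pairs $j<l$ as follows. For $1\leq r\leq\nu$, the $r$-th class consists of the pairs lying in the two halves of one dyadic interval of length $2^r$. One more class consists of the pairs lying in adjacent dyadic intervals of length $2^\nu$. Each of these $\nu+1$ classes gives a direct sum of submatrices of corners, hence a contraction. All remaining pairs have $l-j>\tau$. Thus $\|A\|\leq\nu+1+\sqrt2$, and
$$
\|(Lp)(\bS)\|\leq\big(1+(\nu+1+\sqrt2)^2\big)^{1/2}\leq\nu+3\leq4+\log_2\tau.\qedhere
$$
\end{proof}

\begin{theorem}\label{single}
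If a contraction $T$ commutes with ${\bf X}\in\cD_g(\cH)$, then, for every matrix polynomial $p$,
\begin{equation}\label{circle}
\|p(T,{\bf X})\|\leq(4+\log_2\tau_g)\max_{|z|=1}\|p(z,\bW)\|.
\end{equation}
\end{theorem}

\begin{proof}
Write $p=\sum_j\zeta^jp_j$ and put $q:=\sum_j\zeta^jLp_j$, so that $p(T,{\bf X})=q(T,\widehat{\bf X})$. For $r<1$, apply Theorem \ref{CLT} with $f=\zeta$ and $J=\{0\}$ to $rT$ and $\widehat{\bf X}$. It yields an analytic function $\Phi$ on the unit disk whose values are row contractions, such that $q(rT,\widehat{\bf X})$ is a compression of multiplication by $q(z,\Phi(z))$. By \eqref{vN} and the maximum principle, $\|q(rT,\widehat{\bf X})\|\leq\max_{|z|=1}\|q(z,\bS)\|$. Let $r\to1$ and apply Theorem \ref{cb} for each $z$.
\end{proof}

\begin{corollary}
Let $f=\sum_{l=1}^da_l\zeta^l$ be a positive regular polynomial in one variable, and let $r>0$ satisfy $f(r^2)=1$. There is a constant $C_f$ such that, for all $(T,{\bf X})\in\cD_f\times_c\cD_g$ and all matrix polynomials $p$,
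$$
\|p(T,{\bf X})\|\leq C_f(4+\log_2\tau_g)\max_{|z|=r}\|p(z,\bW)\|.
$$
\end{corollary}

\begin{proof}
Put $w_j:=\sum_{l>j}a_lr^{2l}$ and $P:=\sum_{j<d}w_jr^{-2j}T^jT^{*j}$. Then $I\leq P\leq C_f^2I$, where $C_f^2:=\sum_{j<d}w_j(a_1r^2)^{-j}$. Moreover,
$$
P-r^{-2}TPT^*=I-\sum_la_lT^lT^{*l}\geq0,\qquad\sum_\beta c_\beta X_\beta PX_\beta^*\leq P.
$$
Apply Theorem \ref{single} to $r^{-1}P^{-1/2}TP^{1/2}$ and $P^{-1/2}{\bf X}P^{1/2}$.
\end{proof}

For $n_1,n\geq2$, the tensor product of the two models cannot play this role. Davidson, Power, and Yang \cite{DPY} showed that the corresponding inequality can fail for row contractions. In fact, no constant suffices. Take $f=\zeta_1+\zeta_2$, $g=Z_1+Z_2$, and the pair $(\bW,{\bf\Lambda})$. For $0\leq j\leq N$, let $p_j$ be the column indexed by the words of length $N$ whose entry at $\alpha\delta$, $|\alpha|=j$, is $\zeta_\alpha Z_{\tilde\delta}$, where $\tilde\delta$ is the reverse of $\delta$. The vector $p_j(\bW,{\bf\Lambda})1$ does not depend on $j$, so $\|\sum_jp_j(\bW,{\bf\Lambda})\|^2\geq(N+1)^22^N$. At $(\bW\otimes I,I\otimes\bW)$, however, for $j\leq l$ we have
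$$
p_j^*p_l=2^{N-(l-j)}\sum_{|\eta|=l-j}W_\eta\otimes W_{\tilde\eta}^*,
$$
which has norm $2^{N-(l-j)}$. There, $\|\sum_jp_j\|^2\leq3(N+1)2^N$.

\section{Optimality of the dilations and inequalities}

Let $\kappa(g)$ be the least constant with the following property. For every $f$ and every $(\bT_1,\bT_2)\in\cD_f\times_c\cD_g$ with $\bT_1$ pure, there is a multi-analytic $\psi\in\cD_g$ such that
\begin{equation}\label{best}
\|p(\bT_1,\bT_2)\|\leq\kappa(g)\|p(\bW_f\otimes I,\psi)\|
\end{equation}
for all matrix polynomials $p$. The infimum is attained, as one sees by taking direct sums of the tuples $\psi$. Theorem \ref{main} gives $\kappa(g)\leq3\tau_g$, and any lower bound for $\kappa(g)$ is also one for the similarity constant in that theorem.

We use two standard facts \cite[Corollary 7.7, Theorems 8.2 and 8.4]{Pa}. A completely bounded map $\phi$ from a subspace of $B(\cG)$ into $B(\cH)$ has the form $A\sigma(\cdot)B$, where $\sigma$ is a unital $*$-representation of $B(\cG)$, $\|A\|\leq\|\phi\|_{cb}$, and $\|B\|\leq1$. A unital completely contractive homomorphism of a subalgebra is a compression of such a $\sigma$.

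First, we note that the dilation in \cite{Po} can be very far from $\cD_g$. Take $f=\zeta_1+\cdots+\zeta_n$, $T_{1,i}=\sqrt{c_i}\,\Lambda_i$, and $\bT_2=\bW$. Suppose that $K$ is an isometry satisfying the intertwining relations of Theorem \ref{main} with $J=\{0\}$ and a multi-analytic $\psi\in\cE_g$. Put $V_i:=W_{f,i}\otimes I$ and $\xi:=K1$. The vectors $V_i\xi$ and $\sqrt{c_i}\,\psi_i\xi$ have norm at most $1$, and $K^*$ maps both to the unit vector $\sqrt{c_i}\,Z_i$. So they are equal. Since the $V_i$ are isometries commuting with $\psi$, every block $\beta=i_1\cdots i_l$ with $l\geq2$ satisfies
$$
\|\psi_\beta^N\|=(c_{i_1}\cdots c_{i_l})^{-N/2},\qquad\text{whereas}\qquad\|T_{2,\beta}^N\|\leq(c_{i_1}\cdots c_{i_l}+c_\beta)^{-N/2}.
$$

\begin{theorem}\label{exact}
If $g$ is linear, then $\kappa(g)=1$. If $g$ is not linear, then:
\begin{enumerate}
\item[(i)] for every $f$, there is a pair of nilpotent matrix tuples in $\cD_f\times_c\cD_g$ for which no isometry $K$ and multi-analytic $\psi\in\cD_g$, of any multiplicity, satisfy the intertwining relations of Theorem \ref{main} with $J=\{0\}$;
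\item[(ii)] $\kappa(g)>1$, and \eqref{circle} fails with constant $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The linear case is Theorem \ref{CLT}. Otherwise, choose a block $\alpha j$, where $j$ is a letter and $\alpha\neq\emptyset$. Then $b_{\alpha j}>b_\alpha c_j$. Let $\cH_0\subset F_g^2$ consist of the polynomials of degree at most $k$, and let $W_i^0$ and $\Lambda_i^0$ be the compressions to $\cH_0$. On $\cH:=\cH_0\oplus\cH_0$, put
$$
T_{2,i}:=W_i^0\oplus W_i^0,\qquad T_{1,1}:=\sqrt{\frac{c_j}{a_1}}\begin{bmatrix}0&0\\\Lambda_j^0&0\end{bmatrix},\qquad T_{1,i}:=0\quad(i\geq2).
$$
This pair belongs to $\cD_f\times_c\cD_g$. Let $\xi_0:=1\oplus0$ and $\xi_1:=0\oplus1$.

Suppose that a contraction $U$ commutes with ${\bf Y}\in\cD_g$ on a space containing $\cH$, and that $U$ and $Y_\gamma$ compress to $\sqrt{a_1}\,T_{1,1}$ and $T_{2,\gamma}$ for all words $\gamma$. If $|\gamma|\leq k$, then $\|Y_\gamma\|\leq b_\gamma^{-1/2}=\|T_{2,\gamma}\xi_r\|$ for $r=0,1$, which forces $Y_\gamma\xi_r=T_{2,\gamma}\xi_r$. In the same way, $U\xi_0=\sqrt{a_1}\,T_{1,1}\xi_0=\sqrt{c_j}\,Y_j\xi_1$. Hence
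\begin{equation}\label{strict}
\|UY_\alpha\xi_0\|^2=c_j\|Y_{\alpha j}\xi_1\|^2=\frac{c_j}{b_{\alpha j}}<\frac1{b_\alpha}=\|Y_\alpha\xi_0\|^2.
\end{equation}

For (i), identify $\cH$ with $K\cH$ and take $U=\sqrt{a_1}\,W_{f,1}\otimes I$ and ${\bf Y}=\psi$. The vector $Y_\alpha\xi_0\in\cH_0\oplus0$ is annihilated by all $T_{1,i}^*$, hence by all $W_{f,i}^*\otimes I$. It is therefore of the form $1\otimes y$, and $U$ preserves its norm. This contradicts \eqref{strict}.

For (ii), take $f=\zeta$. If \eqref{best} held with constant $1$, the second fact above would give $U$ and ${\bf Y}$ with $U$ an isometry, again contradicting \eqref{strict}. Finally, \eqref{circle} with constant $1$ is \eqref{best} with constant $1$ and $\psi=I\otimes\bW$.
\end{proof}

Next, we show that the linear growth in Theorem \ref{main} cannot be reduced.

\begin{theorem}\label{linear}
For every positive multiple $\tau$ of $4$, there is a positive regular polynomial $g$ with $\deg g=\tau_g=\tau$ and $\kappa(g)\geq\tau/7$.
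\end{theorem}

\begin{proof}
Write $\tau=2R$. The letters are the pairs $(t,\ell)$ with $1\leq t,\ell\leq\tau$. A {\it run} is a word $(t,\ell_t)(t+1,\ell_{t+1})\cdots(t',\ell_{t'})$, and a {\it bond} is a run with $t<t'$ and $\ell_t=\ell_{t'}$. For $M\geq1$, put
$$
g_M:=\sum_iZ_i+M\sum_{\beta\text{ a bond}}Z_\beta.
$$
Every block is a run, so $b_\gamma$ is the product of the values of $b$ on the maximal runs of $\gamma$. If $\beta$ is a block and $|\alpha\beta|\geq\tau$, then $i\alpha\beta$ is not a run, so its first maximal run lies within $i\alpha$. Hence $\epsilon_N=0$ for $N\geq\tau$, and $\tau_{g_M}=\deg g_M=\tau$. Suppose, for a contradiction, that $\kappa(g_M)\leq\kappa:=\tau/7$ for all $M$.

{\it Step 1: a family of forms.} Apply \eqref{best} to $f=\sum_i\zeta_i$ and the pair $({\bf\Lambda},\bW)$ on $F^2_{g_M}$. The first fact above gives isometries $V_i$ commuting with a tuple ${\bf Y}\in\cD_{g_M}$, a vector $\xi$ with $\|\xi\|\leq1$, and an operator $A$ with $\|A\|\leq\kappa$, such that $Ap({\bf V},{\bf Y})\xi=p({\bf\Lambda},\bW)1$ for all $p$. Put $u(\gamma,\delta):=Y_\gamma V_{\tilde\delta}\,\xi$. Then
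$$
Au(\gamma,\delta)=Z_{\gamma\delta},\qquad u(\gamma,\delta i)=V_iu(\gamma,\delta),\qquad u(i\gamma,\delta)=Y_iu(\gamma,\delta).
$$
Also $\|Y_i\|\leq1$ for each letter, and $\|Y_\beta\|\leq M^{-1/2}$ for each bond.

Define a random two-sided sequence of letters by $\lambda_{q\tau+t}:=(t,\ell^q_t)$, where $1\leq t\leq\tau$ and the $\ell^q$, $q\in{\mathbb Z}$, are independent uniform permutations of $\{1,\ldots,\tau\}$. This sequence contains no bond, so its finite subwords $\gamma$ have $\|Z_\gamma\|=1$. For $t\in{\mathbb Z}$ and a finitely supported sequence $x=(x_j)_{j\geq t}$, put
$$
G_t(x):={\mathbb E}\Big\|\sum_jx_j\,u(\lambda_t\cdots\lambda_j,\ \lambda_{j+1}\cdots\lambda_e)\Big\|^2,
$$
where $e$ is any upper bound for the support of $x$. Since the $V_i$ are isometries, the choice of $e$ is immaterial. Let $\delta_j$ be the point mass at $j$, and let $U$ be translation to the right by $\tau$. We have
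\begin{equation}\label{G1}
G_t(\delta_j)\leq1,\qquad\kappa^{-2}\Big|\sum_jx_j\Big|^2\leq G_{t-1}(x)\leq G_t(x)=G_{t+\tau}(Ux).
\end{equation}

Now let $2\leq t<d\leq\tau$, let $x$ be supported in $[t,d-1]$, and let $y$ be supported in $[d,\infty)$. Apply the contraction $Y_i$, with the random letter $i:=(t-1,\ell_d^0)$, to the vector defining $G_t(x+y)$. For $j\geq d$, the word $i\lambda_t\cdots\lambda_j$ begins with a bond. So the terms coming from $y$ have total norm at most $M^{-1/2}\|y\|_1$. The norm of the part coming from $x$ may be computed with $e=d-1$, and $(i,\lambda_t,\ldots,\lambda_{d-1})$ has the same distribution as $(\lambda_{t-1},\lambda_t,\ldots,\lambda_{d-1})$. Therefore
$$
G_{t-1}(x)^{1/2}\leq G_t(x+y)^{1/2}+M^{-1/2}\|y\|_1 .
$$
Let $M\to\infty$ along a sequence for which all the numbers $G_t(\delta_j,\delta_{j'})$ converge. The limit forms, still denoted by $G_t$, satisfy \eqref{G1} and, for $t,d,x,y$ as above,
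\begin{equation}\label{G2}
G_{t-1}(x)\leq G_t(x+y).
\end{equation}

{\it Step 2: a lower bound.} Let $x:=\delta_R+\cdots+\delta_{2R-1}$ and $y_q:=\frac1q\sum_{r=1}^qU^rx$, and fix $2\leq t\leq R$. The decreasing limit $G_{-\infty}$ of the forms $G_{t'}$, as $t'\to-\infty$, is $U$-invariant. The form $H:=G_t-G_{-\infty}$ is positive semidefinite, and
$$
H(U^rx)=G_{t-r\tau}(x)-G_{-\infty}(x)\to0\qquad(r\to\infty).
$$
Hence $H(y_q)\to0$. By the mean ergodic theorem in the Hilbert space of $G_{-\infty}$, the vectors $y_q$ converge to an orthogonal projection $x_0$ of $x$. By \eqref{G1}, $G_{-\infty}(x_0)\geq R^2/\kappa^2$. Using \eqref{G2} with $d=\tau$, we obtain
$$
G_{t-1}(x)\leq\lim_qG_t(x-y_q)=H(x)+G_{-\infty}(x)-G_{-\infty}(x_0)\leq G_t(x)-R^2/\kappa^2.
$$
Since $G_1(x)\geq R^2/\kappa^2$, it follows that
\begin{equation}\label{low}
G_t(x)\geq tR^2/\kappa^2,\qquad1\leq t\leq R.
\end{equation}

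{\it Step 3: an upper bound.} For $2\leq t\leq R\leq j<2R$, put $\eta_{t,j}:=G_t(\delta_j)-G_{t-1}(\delta_j)\geq0$. Since $\sum_t\eta_{t,j}\leq1$ for each $j$, there is $t\in(R/2,R]$ with $\sum_j\eta_{t,j}\leq2$. Fix this $t$.

If $y$ is supported in $(j,\infty)$, then \eqref{G2} gives $G_t(\delta_j+zy)\geq G_t(\delta_j)-\eta_{t,j}$ for all $z\in\CC$. Thus $|G_t(\delta_j,y)|^2\leq\eta_{t,j}G_t(y)$, and so
$$
G_t(\delta_j+y)\leq1+\big(G_t(y)^{1/2}+\eta_{t,j}^{1/2}\big)^2.
$$
Add the point masses of $x$ one at a time, from right to left. By induction,
$$
G_t(x)^{1/2}\leq\sqrt R+\sum_j\eta_{t,j}^{1/2}\leq(1+\sqrt2)\sqrt R.
$$
Comparison with \eqref{low} gives $\kappa\geq R/(2+\sqrt2)=\tau/(4+2\sqrt2)>\tau/7$, a contradiction.
\end{proof}

Finally, we treat the logarithm in Theorem \ref{single} and the hypothesis that $g$ is a polynomial. We use Landau's theorem \cite{La}: over the unit ball of $H^\infty$, the maximum modulus of the sum of the first $R$ Taylor coefficients is $\sum_{j<R}\binom{-1/2}{j}^2\sim\pi^{-1}\log R$. We denote this number by $\Upsilon_R$. The definitions of $\cD_g$ and $\bW$, and inequality \eqref{vN}, extend to positive regular power series \cite{Po-domains}.

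\begin{theorem}
\begin{enumerate}
\item[(i)] For $g=Z_1+Z_2+(R+1)^2Z_2Z_1^R$ with $R\geq1$, we have $\tau_g=R+1$, and the best constant in \eqref{circle} is at least $\Upsilon_R/2$.
\item[(ii)] For the positive regular power series $g=Z_1+Z_2+Z_3+\sum_{R\geq1}(R+1)^2Z_3Z_2^RZ_1^R$, neither \eqref{circle} nor \eqref{best} holds with any finite constant.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i), occurrences of the block $21^R$ cannot overlap. So $b_{i\gamma}/b_\gamma$ depends only on whether $i\gamma$ begins with this block. If $\beta\in\Sigma$ and $|\alpha\beta|>R+1$, then $i\alpha\beta$ begins with it if and only if $i\alpha$ does. Hence $\tau_g=R+1$.

Let $\alpha$ be the word $2$ in case (i) and the word $32^R$ in case (ii). In both cases $\Lambda_1$, $W_1$, and $W_\alpha$ are contractions, $\|Z_\alpha Z_1^{R-1}\|=1$, and $\|W_\alpha W_1^R\|\leq1/(R+1)$. Let $\phi=\sum_j\phi_jw^j$ be extremal in Landau's theorem, and put
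$$
p:=\sum_{j<R}\phi_j\,\zeta^{R-1-j}Z_\alpha Z_1^j.
$$
Then $\|p(\Lambda_1,\bW)1\|=\Upsilon_R$. Write $\sum_{j<R}\phi_jw^j=\phi(w)-w^R\chi(w)$, where $\|\chi\|_\infty\leq R+1$. The $H^\infty$ functional calculus of the pure contraction $W_1$ gives, for $|z|=1$,
$$
\|p(z,\bW)\|\leq\|W_\alpha\,\phi(\bar zW_1)\|+\|W_\alpha W_1^R\|\,\|\chi\|_\infty\leq2.
$$
This proves both assertions about \eqref{circle}. For $f=\zeta$, a multi-analytic $\psi\in\cD_g$ is an analytic function on the disk with values in $\cD_g$. So \eqref{vN} shows that \eqref{best} for the pair $(\Lambda_1,\bW)$ would imply \eqref{circle} for that pair, with the same constant. The proof is complete.
\end{proof}

\end{document}
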